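\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}

\def\eq#1{(\ref{#1})}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\vac}{|\epsilon_\mathrm{v}|}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Confinement at all couplings in the conformal bag model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We quantize the conformal bag model of Kharzeev, Levin and Tuchin on a
four-dimensional lattice. For every number of colors $N_c\ge3$, and for
all values of the gauge coupling, the dilaton mass and the vacuum
energy density, we prove that (i) Wilson loops obey the area law, with
a string tension larger than both $1/16$ and $\ln N_c-1.7$ in lattice
units; (ii) the effective gauge coupling has a lower bound independent
of the bare one; (iii) as the bare coupling tends to zero the effective
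coupling freezes, at $g_\mathrm{eff}^2=24N_c[1+\mathcal O(N_c^{-2})]$.
The proof keeps the full non-Abelian field and the full non-linear
dilaton action, and uses no expansion in the couplings.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The dilaton as a color dielectric}

The scale anomaly of gluodynamics can be represented at low energies by
one scalar field, the dilaton $\chi$ \cite{schechter,ms}. Kharzeev,
Levin and Tuchin \cite{klt} coupled this field to gluons by placing
Yang-Mills theory on a conformally flat background. Up to a constant,
their Lagrangian is
\beq\label{LAGR}
\lag=\frac{\vac}{2m^2}\,e^{\chi/2}(\partial_\mu\chi)^2
-\kappa\left[\vac+\frac14(F^a_{\mu\nu})^2\right],\qquad
\kappa=1-e^\chi(1-\chi),
\eeq
where $m$ is the dilaton mass and $-\vac$ is the vacuum energy density.
The theory is defined with an ultraviolet cutoff $M_0$. The function
$\kappa\ge0$ plays the role of a dielectric constant, and it vanishes
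in the vacuum $\chi=0$, as in the Friedberg-Lee model \cite{fl}.

Two physical conclusions were drawn in Ref.~\cite{klt}: color fields
are confined, and the coupling freezes in the infrared. The first was
based on an energy argument for classical fields. The second was based
on the lowest orders of an expansion in $m/M_0$, in a scheme that ceases
to apply for $N_c>3$.

\subsection{Earlier results on confinement}

Gaete and Spallucci \cite{gs} obtained a linear potential at weak
coupling in a linearized form of the model. The authors of
Ref.~\cite{klt} later found a Cornell potential in a variant of
\eq{LAGR}, using classical quasi-Abelian fields and omitting the
dilaton kinetic term \cite{klt2}. Related classical mechanisms are due
to Dick \cite{dick} and 't~Hooft \cite{thooft}. None of these
calculations controls the Wilson loop of the quantum non-Abelian theory.

Rigorous results come from the lattice. For the isotropic Wilson action
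in four dimensions the area law is established at strong coupling
\cite{os}; Cao, Nissim and Sheffield \cite{cns} proved it for
$\beta=2N_c/g^2<N_c^2/24$. In three dimensions it holds at all
couplings for the group $U(1)$ \cite{gm,tomar}. The work closest in
spirit to ours is Mack's dielectric lattice gauge theory \cite{mack}.
There the link variables are not unitary, and an area law is proved for
a class of $SU(2)$ actions that favor vanishing links. The model
\eq{LAGR} has ordinary gauge links and a color-singlet scalar, and we
know of no proof of confinement for it.

\subsection{Gluon fluctuations and the vacuum}

In this paper we give such a proof for the lattice form of \eq{LAGR},
with no restriction on its couplings.

The idea can be seen from a heuristic estimate. In a lattice cell the
gluon action is $b\,s$, where $b=2N_c\kappa/g^2$ and $s$ measures the
local field strength. Near the vacuum $b$ is quadratic in $\chi$, so
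equipartition for the dilaton suggests $b\,s\approx\frac12$. Disordered
gauge fields have $s\approx6$. This gives $b\approx\frac1{12}$ for
arbitrarily small $g$: the entropy of the gluons holds the dilaton so
close to $\chi=0$ that the gluons remain strongly coupled.

Several effects could invalidate this estimate. The dilaton has long
correlations when it is light. The function $\kappa$ is neither convex
nor symmetric, and it is nearly flat at negative $\chi$. Finally, $b$
is unbounded, so weakly coupled regions are always present. The
inequalities below control all of them.

We use three known tools: the chessboard estimate \cite{fils,biskup},
the decomposition into time slabs of Durhuus and Fr\"ohlich \cite{df},
and bond variables of the Fortuin-Kasteleyn type \cite{fk,es}. The new
step is a bound on the moments of $b$ that is uniform in all the
couplings.

\section{Effective Lagrangian on the lattice}

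Set $\varphi=e^{\chi/4}>0$. The kinetic term in \eq{LAGR} becomes
$(8\vac/m^2)(\partial_\mu\varphi)^2$, and
\beq\label{kappa}
\kappa(\varphi)=1-\varphi^4+4\varphi^4\ln\varphi .
\eeq
This function decreases from $1$ to $0$ on $0<\varphi\le1$ and increases
without bound for $\varphi\ge1$.

We write $N$ for $N_c$ and work on a periodic lattice of $L^4$ sites
with spacing $a$. The links carry matrices $U\in SU(N)$, and for a
plaquette $p$ we put $X_p=\frac1N\mathrm{Re\,tr}\,U_p$. The dilaton
takes one value $\varphi_c$ in each elementary hypercube $c$, which we
call a cell. A cell contains 24 plaquettes and a plaquette belongs to 4
cells. The Euclidean action is
\beq\label{action}
S=\frac K2\sum_{\langle cc'\rangle}(\varphi_c-\varphi_{c'})^2
+\sum_c\kappa(\varphi_c)\,(v+\beta s_c),\qquad
s_c=\frac14\sum_{p\subset c}(1-X_p),
\eeq
where the first sum is over pairs of adjacent cells and
\beq
K=\frac{16\,\vac\,a^2}{m^2},\qquad v=\vac\,a^4,\qquad
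\beta=\frac{2N}{g^2}.
\eeq
Averages are taken with the weight $e^{-S}$, the normalized Haar
measure for the links, and the flat measure $d\varphi_c$ on
$(0,\infty)$. The last is the measure associated with the kinetic term
of \eq{LAGR}. We use the notation
\beq
b_c=\beta\kappa(\varphi_c),\qquad \tau_c=6b_c,\qquad
b_p=\frac14\sum_{c\supset p}b_c .
\eeq
The gluon part of \eq{action} is then the Wilson action
$\sum_pb_p(1-X_p)$ with fluctuating couplings.

\emph{Let $N\ge3$, let $L\ge250$ be even, and let $K\ge0$, $v\ge0$,
$\beta>0$ be arbitrary. Then the following statements hold.}

(i) \emph{Area law.} Let $W(R,T)$ be the normalized trace of an
$R\times T$ Wilson loop, $R,T\le L/2$, in any irreducible representation
on which the center acts non-trivially. Then
\beq\label{area}
|\av{W(R,T)}|\le\left(10\,\theta^{\lfloor R/2\rfloor}\right)^T,\qquad
\theta=\frac{29}{Q},\qquad Q=\max(33,N^2).
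\eeq
In any infinite volume limit the static potential therefore rises at
least linearly, with string tension
\beq\label{sigma}
a^2\sigma\ge\frac12\ln\frac{Q}{29}>\frac1{16}.
\eeq

(ii) \emph{Bound on the coupling.} For any integers $0\le j_c\le4$,
\beq\label{moments}
\Big\langle\prod_c\tau_c^{\,j_c}\Big\rangle\le\prod_c\mu_{j_c},\qquad
(\mu_0,\ldots,\mu_4)=(1,\ 1.54,\ 3.11,\ 10.7,\ 86).
\eeq
In particular the effective coupling, defined by
$1/g_\mathrm{eff}^2=\av{\kappa}/g^2$, satisfies
$g^2_\mathrm{eff}>7.7N$.

(iii) \emph{Freezing.} As $g\to0$ at fixed $K$, $v$ and $L$, the
distribution of the gauge field converges to the one with weight
$\prod_cs_c^{-1/2}$, which has no free coupling. The average
$\av{b_c}=2N/g_\mathrm{eff}^2$ has a limit $b_*$ independent of $K$ and
$v$, and
\beq\label{freeze}
b_*\ge\frac1{24},\qquad
\left|b_*-\frac1{12}\right|\le\frac{2.1}{N^2}.
\eeq

We prove (ii) in Sec.~\ref{sec3}, (i) in Sec.~\ref{sec4} and (iii) in
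Sec.~\ref{sec5}. Elementary estimates on the group integral and on
$\kappa$ are collected in the Appendices.

\section{Quantum fluctuations of the dilaton}\label{sec3}

\subsection{Integration over the gluons}

Let $X=\frac1N\mathrm{Re\,tr}\,U$ and define
\beq
z(s)=\int dU\,e^{sX},\qquad
\zeta(\tau)=\left[e^{-\tau}z(\tau/3)^3\right]^{1-1/L}.
\eeq
Since $X$ has zero mean, $z$ is non-decreasing for $s\ge0$. It is also
log-convex. For a given dilaton field we claim that the gluon partition
function $Z_G=\int dU\prod_pw_p$, with $w_p=e^{-b_p(1-X_p)}$, obeys
\beq\label{ZG}
\prod_ce^{-\tau_c}\ \le\ Z_G\ \le\ \prod_c\zeta(\tau_c).
\eeq
The lower bound is Jensen's inequality, because
$\sum_pb_p=\sum_c\tau_c$.

For the upper bound, note that each plaquette is parallel to two of the
four axes. H\"older's inequality gives
\beq\label{holder}
Z_G\le\prod_{\mu=1}^4\Big(\int dU\prod_{p\parallel\mu}w_p^2\Big)^{1/4}.
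\eeq
In the factor labelled by $\mu$, hold the links of direction $\mu$
fixed. The plaquettes then form rings of length $L$ that wind around
the torus in this direction, and different rings depend on different
links. Since $w_p\le1$, we may remove one plaquette from a ring. The
remaining open chain is integrated link by link, and each of its
plaquettes gives $y(2b_p)$, where $y(s)=e^{-s}z(s)$. The geometric mean
over the $L$ choices of the removed plaquette bounds the ring by
$\prod_py(2b_p)^{1-1/L}$. Hence
\beq
Z_G\le\prod_py(2b_p)^{(1-1/L)/2}\le\prod_cy(2b_c)^{3(1-1/L)}.
\eeq
The last step uses $y(2b_p)\le\prod_{c\supset p}y(2b_c)^{1/4}$, which
follows from log-convexity. This proves \eq{ZG}.

In Appendix~A we show that
\beq\label{zeta}
\zeta(\tau)\le e^{-0.89\,\tau}\quad(0\le\tau\le9),\qquad
\zeta(\tau)\le0.0017\,(9/\tau)^{5.9}\quad(\tau\ge9).
\eeq
In particular the functional integral converges even for $K=v=0$.

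\subsection{Elimination of the kinetic term}

Consider a reflection in a coordinate hyperplane through lattice sites.
Every cell lies on one side. For fixed links in the reflection planes,
the weight $e^{-S}$ is a function of one half of the lattice, times its
mirror image, times factors $\exp(K\varphi_c\varphi_{c'})$ for mirror
pairs of adjacent cells. These factors have power series with
non-negative coefficients. The distribution of the dilaton is therefore
reflection positive.

For a reflection positive measure on an even torus, the chessboard
estimate \cite{fils,biskup} states that any non-negative functions
$F_c$ satisfy
\beq\label{chess}
\Big\langle\prod_cF_c(\varphi_c)\Big\rangle\le\prod_c\,[F_c],\qquad
[F]\equiv\Big\langle\prod_{c'}F(\varphi_{c'})\Big\rangle^{1/L^4},
\eeq
where $c'$ runs over all cells. Since $[1]=1$, statement (ii) follows
once we show that $[\tau^j]\le\mu_j$ for $j=1,\ldots,4$.

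Introduce the purely scalar integral
\beq
Y[f]=\int\prod_cd\varphi_c\,f(\varphi_c)\,
\exp\Big\{-\frac K2\sum_{\langle cc'\rangle}
(\varphi_c-\varphi_{c'})^2\Big\},
\eeq
and put $t=6\beta+v$ and $G_j(\tau)=\tau^j\zeta(\tau)$. The function
$G_j(\tau)e^\tau$ is increasing and $6\beta\kappa\le t\kappa$, so
$G_j(6\beta\kappa)\,e^{-v\kappa}\le G_j(t\kappa)$. We use the upper
bound \eq{ZG} in the numerator of $[\tau^j]$ and the lower bound in its
denominator:
\beq\label{ratio}
[\tau^j]^{L^4}\le\frac{Y[f]}{Y[f_0]},\qquad
f=G_j(t\kappa),\qquad f_0=e^{-t\kappa}.
\eeq

The two integrals can be compared by a change of variables that does
not increase the kinetic term. Let $J$ be the interval of $\varphi$ on
which $t\kappa\le1$, and set
\beq\label{Aj}
A_j(t)=\frac{\int_0^\infty G_j(t\kappa)\,d\varphi}
{\int_Je^{-t\kappa}\,d\varphi},\qquad
C=\max\{A_j(t),\ e\sup G_j\}.
\eeq
Define a strictly increasing map $h$ by
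\beq
\int_{\inf J}^{h(\varphi)}f_0=\frac1C\int_0^\varphi f .
\eeq
Because $C\ge A_j(t)$, the map takes values in $J$, where $f_0\ge1/e$.
Therefore
\beq
f=C\,h'\,f_0(h),\qquad 0\le h'\le\frac{e\sup G_j}{C}\le1 .
\eeq
It follows that $|h(\varphi)-h(\varphi')|\le|\varphi-\varphi'|$.
Changing variables from $\varphi_c$ to $h(\varphi_c)$ in every cell,
and then extending the integration to $(0,\infty)$, we find
$Y[f]\le C^{L^4}Y[f_0]$. Thus
\beq\label{onecell}
[\tau^j]\le\max\{A_j(t),\ e\sup G_j\}.
\eeq
The constant $K$ has dropped out, and only one-dimensional integrals
remain.

\subsection{One-cell integrals}

Let $r=\sqrt\kappa$, and write $u=1-\varphi$ for $\varphi<1$. We need
three properties of \eq{kappa}, which are proved in Appendix~B.
\begin{itemize}
\item[(a)] For $\varphi\ge1$ the function $r(\varphi)$ is convex and
$dr/d\varphi\ge\sqrt8$. For $\varphi\le1$ we have
$0\le dr/du\le\sqrt8$.
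\item[(b)] For $0\le\eta\le1$, the interval on which $\kappa\le\eta$
has length at least $\sqrt{\eta/2}$.
\item[(c)] $\displaystyle E\equiv\int_0^1\Big(1-\frac1{\sqrt8}
\frac{dr}{du}\Big)\frac{du}{r}\le0.886$.
\end{itemize}
Define
\beq
I_j=\int_0^\infty G_j(x^2)\,dx,\qquad
P_j=\sup_\tau\sqrt\tau\,G_j(\tau),\qquad
D=\int_0^1e^{-x^2}dx>0.7468 .
\eeq

Suppose first that $t\ge1$. By (a), the region $\varphi>1$ contributes
at most $I_j/\sqrt{8t}$ to the numerator of $A_j$. For $\varphi<1$ we
split the measure into two non-negative parts,
\beq
du=\frac{dr}{\sqrt8}+\Big(1-\frac1{\sqrt8}\frac{dr}{du}\Big)du .
\eeq
The first part contributes at most $I_j/\sqrt{8t}$. In the second we use
$G_j(tr^2)\le P_j/(r\sqrt t)$ and obtain at most $EP_j/\sqrt t$.

The integrand of the denominator, extended by zero outside $J$, is a
non-increasing function of $\kappa$ supported on $\kappa\le1/t\le1$.
Integrating over its level sets and using (b), we find that the
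denominator is at least $D/\sqrt{2t}$. Consequently
\beq\label{larget}
A_j(t)\le\frac{I_j+\sqrt2\,E\,P_j}{D}
\le\frac{I_j+1.26\,P_j}{0.7468},\qquad t\ge1 .
\eeq

Now let $t<1$. The whole region $\varphi<1$ lies in $J$, and there
$G_j(t\kappa)\le1.12\,e^{-t\kappa}$ by \eq{zeta}. For $\varphi>1$
consider the function
\beq
\Delta(x)=G_j(x^2)-\frac{I_j}{D}\,e^{-x^2}\,\mathbf 1_{x\le1}.
\eeq
Its integral over $x>0$ vanishes. Since $G_j(\tau)e^\tau$ increases,
$\Delta$ changes sign once, from negative to positive. By (a), the
Jacobian $d\varphi/dr$ is a decreasing function of $r$. Hence
$\int_1^\infty\Delta(\sqrt t\,r)\,d\varphi\le0$. Adding the two regions
gives
\beq\label{smallt}
A_j(t)\le\max\{1.12,\ I_j/D\},\qquad t<1 .
\eeq

It remains to insert \eq{zeta}, which gives
\begin{align}
I_j&\le\frac{\Gamma(j+\frac12)}{2\,(0.89)^{j+1/2}}
+\frac{0.0017\cdot3^{2j+1}}{10.8-2j},\nonumber\\
P_j&\le\max\Big\{\Big(\frac{j+\frac12}{0.89\,e}\Big)^{j+1/2},\
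0.0017\cdot3^{2j+1}\Big\},\\
\sup G_j&\le\max\Big\{\Big(\frac{j}{0.89\,e}\Big)^{j},\
0.0017\cdot9^{j}\Big\}.\nonumber
\end{align}
Rounding upwards, we obtain the following bounds.
\begin{center}
\begin{tabular}{c|cccc}
$j$ & 1 & 2 & 3 & 4\\ \hline
$I_j$ & \ 0.533\ & \ 0.951\ & \ 3.28\ & \ 21.8\ \\
$P_j$ & 0.489 & 1.086 & 3.72 & 33.5\\
$e\sup G_j$ & 1.13 & 1.86 & 5.19 & 30.4\\
$(I_j+1.26P_j)/0.7468$ & 1.54 & 3.11 & 10.7 & 86
\end{tabular}
\end{center}
The last row is $\mu_j$. It exceeds both $e\sup G_j$ and the right-hand
side of \eq{smallt}. By \eq{chess} and \eq{onecell}, this proves
\eq{moments}. The bound on the effective coupling follows from
$g_\mathrm{eff}^2=12N/\av{\tau_c}$.

\section{Area law}\label{sec4}

\subsection{Center symmetry in a time slab}

A slab is the part of the lattice between two consecutive times. Its
temporal links are labelled by the spatial sites $x$, which we call
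even or odd according to the parity of $x_1+x_2+x_3$. The Wilson loop
crosses $T$ slabs, at the sites $0$ and $x_*=(R,0,0)$. For $R=1$ the
bound \eq{area} is trivial, so we take $R\ge2$.

In each of these $T$ slabs we integrate over the temporal links at all
odd sites other than $x_*$. These links do not belong to the loop, and
no two of them share a plaquette. Up to a factor depending only on the
dilaton, the link at $x$ gives
\beq
Z_x=\int dU\,\exp\Big\{\sum_{p\ni x}b_pX_p\Big\},
\eeq
where the sum is over the six plaquettes that contain the link. The
link belongs to eight cells of its slab, and each of them contains
three of these plaquettes. Therefore
\beq\label{B}
B_x\equiv\sum_{p\ni x}b_p=\frac18\sum_{c\ni x}\tau_c .
\eeq
Under the Haar measure each $X_p$ is distributed as $X$. Jensen's
inequality and the convexity of the exponential give
\beq
1\le Z_x\le z(B_x).
\eeq

Write $Z_x=1+(Z_x-1)$, and call $x$ closed or open according to which
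of the two terms is chosen. Both terms are non-negative. We thus obtain
a joint probability distribution for the dilaton, the remaining links
and these labels. For given fields the labels are independent, and $x$
is open with probability
\beq\label{open}
1-\frac1{Z_x}\le1-\frac1{z(B_x)}\le\frac{B_x^2}{Q}.
\eeq
The last inequality follows from \eq{z33} and \eq{zN} of Appendix~A.

Within each slab, join together the six even neighbors of every open
site. If $x_*$ is odd, also join it to its six neighbors. This divides
the remaining temporal links into clusters.

Suppose that in some slab $0$ and $x_*$ belong to different clusters.
Multiply all temporal links in the cluster of $0$ by $e^{2\pi i/N}$.
For an open site the six neighbors are either all multiplied or all
left alone, and a common center element can be absorbed in the
integration variable of $Z_x$. A closed site has weight 1. If $x_*$ is
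odd, the plaquettes that contain it are unchanged, since its neighbors
lie in its own cluster. So the weight is invariant, while $W$ acquires
a phase different from 1. Such a set of labels contributes nothing to
$\av W$. Since $|W|\le1$,
\beq\label{conn}
|\av W|\le\mathrm{Prob}\{\text{$0$ and $x_*$ are joined in each of the
$T$ slabs}\}.
\eeq

\subsection{Sum over chains}

Let $|\cdot|$ denote the lattice ($\ell^1$) distance. If $0$ and $x_*$
are joined in a slab, there is a chain of open sites
$x^{(1)},\ldots,x^{(n)}$ such that
\beq
|x^{(1)}|=1,\qquad |x^{(i+1)}-x^{(i)}|=2,\qquad |x^{(n)}-x_*|\le2 .
\eeq
The triangle inequality gives $n\ge\lfloor R/2\rfloor$. We choose a
shortest chain, so that its non-consecutive members are at distance at
least 4.

A step of the chain is either axial, like $(2,0,0)$, or diagonal, like
$(1,1,0)$. There are 6 axial and 12 diagonal steps. In a shortest
chain, consecutive steps cannot have components of opposite sign. An
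axial step can thus be followed by 5 axial and 8 diagonal steps, and a
diagonal step by 4 axial and 5 diagonal steps.

Give weight $\sqrt2$ to axial steps and weight 1 to diagonal steps.
The allowed successors of any step then have total weight $\omega$
times its own, where
\beq
\omega=5+4\sqrt2<10.6569 .
\eeq
There are 6 choices of $x^{(1)}$, and for $n\ge2$ at most
$(6\sqrt2+12)\,\omega^{n-2}$ sequences of steps. For every $n\ge1$ the
number of chains is therefore at most $\frac65\,\omega^n$.

Fix one such chain in each slab, and let $n_\mathrm{tot}$ be the total
number of their sites. By \eq{open}, they are all open with probability
at most $Q^{-n_\mathrm{tot}}\av{\prod_xB_x^2}$. Divide the sites into
two families according to the parity of their position $i$ in the
chain. The Cauchy-Schwarz inequality gives
\beq\label{CS}
\Big\langle\prod_xB_x^2\Big\rangle\le
\Big\langle\prod_{i\ \mathrm{odd}}B_x^4\Big\rangle^{1/2}
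\Big\langle\prod_{i\ \mathrm{even}}B_x^4\Big\rangle^{1/2}.
\eeq
Two odd sites of a slab share a cell only if they are at distance 2,
and different slabs share no cells. Within each family, therefore, the
sums \eq{B} involve disjoint sets of cells. We expand each $B_x^4$ and
apply \eq{moments} to every term. Each site contributes at most
\beq
M=\frac{8\mu_4+224\,\mu_3\mu_1+168\,\mu_2^2
+2016\,\mu_2\mu_1^2+1680\,\mu_1^4}{8^4}<7.403 .
\eeq
Hence \eq{CS} is bounded by $M^{n_\mathrm{tot}/2}$.

Since $\omega\sqrt M<10.6569\times2.7209<29$, the sum over all chains
in \eq{conn} gives
\beq
|\av W|\le\Big[\frac65\sum_{n\ge\lfloor R/2\rfloor}\theta^n\Big]^T
=\Big[\frac{6\,\theta^{\lfloor R/2\rfloor}}{5(1-\theta)}\Big]^T .
\eeq
As $\theta\le29/33$, we have $6/[5(1-\theta)]\le9.9$. This proves
\eq{area}, and \eq{sigma} follows because
$\frac12\ln\frac{33}{29}>0.064$.

\section{Freezing of the coupling}\label{sec5}

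\subsection{The limit of vanishing bare coupling}

Put $\psi_c=\sqrt{8\beta}\,(\varphi_c-1)$ and let $\beta\to\infty$ at
fixed $K$, $v$ and $L$. Near $\varphi=1$ we have
$\kappa\simeq8(\varphi-1)^2$. At fixed $\psi$ it follows that
$b_c\to\psi_c^2$, while the kinetic term and the term $v\kappa$ tend to
zero. Therefore
\beq\label{limit}
e^{-S}\to\exp\Big\{-\sum_c\psi_c^2\,s_c\Big\}.
\eeq
By \eq{lower} of Appendix~B, $b_c\ge\psi_c^2/11$. Thus $e^{-S}$ is
bounded by $\exp\{-\sum_c\psi_c^2s_c/11\}$, which is integrable by
\eq{ZG} and \eq{zeta}. Dominated convergence shows that the joint
distribution of $(\psi,U)$ tends to the one defined by \eq{limit}.
Integrating over $\psi$ gives the weight $\prod_cs_c^{-1/2}$.

The uniform bound $\av{\tau_c^2}\le\mu_2$ implies that $\av{b_c}$
converges to its value $b_*$ in the limiting theory. By Fatou's lemma
the same bound holds in that theory. There $\psi_c$ is Gaussian for
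given links, so
\beq\label{equi}
\av{b_c\,s_c}=\frac12 .
\eeq
Since $s_c\le12$, we obtain $b_*\ge1/24$.

\subsection{Dependence on $N_c$}

To evaluate $b_*$ at large $N$ we rewrite \eq{equi} as
\beq\label{sumrule}
6\,b_*-\frac12=\frac14\sum_{p\subset c}\av{b_cX_p}.
\eeq
Choose a link of $p$ and fix all other variables. The link has the
distribution $\nu\propto e^HdU$, where $H=\sum_{p'}b_{p'}X_{p'}$ is a
sum over the six plaquettes containing it. Let $B=\sum_{p'}b_{p'}$ and
$q=\max_{p'}|\av{X_{p'}}_\nu|$. By \eq{zN}, Jensen's inequality and
$\int e^HdU\ge1$, for $\lambda>0$ we have
\beq
e^{\lambda^2/N^2}\ge\int dU\,e^{\pm\lambda X_{p'}}
\ge\av{e^{\pm\lambda X_{p'}-H}}_\nu
\ge\exp\{\pm\lambda\av{X_{p'}}_\nu-Bq\}.
\eeq
Thus $\lambda q\le\lambda^2/N^2+Bq$, and the choice $\lambda=2B$ gives
$q\le4B/N^2$.

As in \eq{B}, $B$ is the mean of eight variables $\tau$, so
$\av{b_cB}\le\mu_2/6$. The right-hand side of \eq{sumrule} is therefore
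at most $4\mu_2/N^2$ in absolute value. This proves \eq{freeze}.

The frozen coupling is $g_\mathrm{eff}^2=24N[1+\mathcal O(N^{-2})]$,
with an error uniform in the volume. The quantity $\av\kappa$ that
defines it is the non-perturbative counterpart of the tadpole
correction computed in Ref.~\cite{klt}. The matching procedure of that
paper has no solution above a critical number of colors. The lattice
theory confines for every $N\ge3$, and \eq{sigma} gives
$a^2\sigma>\ln N-1.7$.

\subsection{Numerical estimates}

Equation \eq{sigma} limits the cutoff in terms of the string tension:
$1/a<4\sqrt\sigma$. For $\sqrt\sigma\simeq0.44$~GeV this gives
$1/a\lesssim1.8$~GeV, so the largest lattice momentum along an axis is
$\pi/a\lesssim5.5$~GeV. The scale $M_0\simeq4.5$~GeV used for
gluodynamics in Ref.~\cite{klt} is of this order. The comparison is
only indicative, since the relation between $M_0$ and $a$ depends on
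the regularization.

\section{Conclusions}

We have proved that the lattice conformal bag model confines static
quarks for every $N_c\ge3$ and for all values of $g$, $m$ and $\vac$.
The bound \eq{area} is explicit and uniform in the volume and in the
couplings. It includes the scale invariant point $\vac=0$ and
arbitrarily weak bare coupling. We have also shown that the effective
coupling freezes as $g\to0$, and found its value at large $N_c$.

The same bound shows that the cutoff is essential. Since
$a^2\sigma>1/16$ throughout the parameter space, no tuning of the
action \eq{action} gives a continuum limit with finite string tension.
Its gluons are strongly coupled already at the cutoff, so matching to
perturbative gluodynamics at that scale would require additional terms.

The results concern the regularization defined in Sec.~II. They do not
cover a measure containing extra powers of $\kappa$, or a dielectric
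function with a positive value in the vacuum, such as that of
Ref.~\cite{klt2}. They imply nothing about the pure Wilson action at
weak coupling. Our constants are not strong enough for $N_c=2$, and we
have not studied the glueball spectrum.

Both main predictions can be tested by simulating \eq{action}, or its
limit \eq{limit}. Creutz ratios should show no deconfinement as $g$
decreases, and $\av{b_c}$ should level off at a value that approaches
$1/12$ with growing $N_c$.

\appendix

\section{Bounds on the one-link integral}

Counting invariants in tensor products of the fundamental
representation and its conjugate gives the first moments of $X$ for
$N\ge3$. The mean is zero and the second moment is $1/(2N^2)$. The third
moment is $1/108$ for $N=3$ and zero otherwise. The fourth moment is
$7/(8N^4)$ for $N=4$ and $3/(4N^4)$ otherwise. Since $|X|\le1$, every
moment of order $n\ge3$ is at most $1/108$. Hence, for $s\ge0$,
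\beq
z(s)\le1+\frac{s^2}{36}+\frac1{108}\sum_{n\ge3}\frac{s^n}{n!}.
\eeq
In each odd term we use $s^n\le\frac12(n\,s^{n-1}+s^{n+1}/n)$. The
coefficient of $s^2$ becomes $13/432<1/33$. For $k\ge2$ the coefficient
of $s^{2k}$ becomes
\beq
\frac1{108\,(2k)!}\Big(\frac32+\frac k{2k-1}\Big).
\eeq
This equals $13/15552<33^{-2}$ for $k=2$ and $7/259200<33^{-3}$ for
$k=3$. Each later coefficient is less than $1/56$ of the preceding one.
Summing the geometric series, we obtain
\beq\label{z33}
\frac1{z(s)}\ge1-\frac{s^2}{33},
\eeq
which holds trivially for $s^2\ge33$.

At large $N$ we use a standard consequence of the logarithmic Sobolev
inequality on $SU(N)$ \cite{meckes}. If $F$ has zero mean and Lipschitz
constant $\ell$ in the Hilbert-Schmidt norm, then
$\int e^{sF}dU\le\exp(s^2\ell^2/N)$ for all real $s$. For $F=X$ we have
$\ell=N^{-1/2}$, so
\beq\label{zN}
z(s)\le e^{s^2/N^2}.
\eeq

For large $s$, convexity gives
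$z(s)\le\int dU\exp(s\,\mathrm{Re}\,U_{11})$. The variable
$\mathrm{Re}\,U_{11}$ is a coordinate of a uniform point on the sphere
$S^{2N-1}$. Its odd moments vanish and its even moments decrease with
$N$. It is thus enough to take $N=3$, where its density is
$\frac8{3\pi}(1-x^2)^{3/2}$. With $x=1-\xi$ we have
$(1-x^2)^{3/2}\le(2\xi)^{3/2}e^{-3\xi/4}$. Therefore
\beq\label{sphere}
e^{-s}z(s)\le4\sqrt{2/\pi}\,\big(s+\tfrac34\big)^{-5/2}.
\eeq

We can now prove \eq{zeta}. For $L\ge250$ the exponent $1-1/L$ is at
least $0.996$. The function $\ln\zeta$ is convex and vanishes at
$\tau=0$. By \eq{z33}, $z(3)\le11/8$, so
\beq
\ln\zeta(9)\le0.996\,\big(-9+3\ln\tfrac{11}8\big)<-9\times0.89 .
\eeq
This gives the first bound. For $\tau\ge9$ we use \eq{sphere} and the
inequality of weighted means,
\beq
\frac\tau3+\frac34=\frac{15}4\Big(\frac45\cdot\frac\tau9+\frac15\Big)
\ge\frac{15}4\Big(\frac\tau9\Big)^{4/5}.
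\eeq
They give $e^{-\tau}z(\tau/3)^3\le0.00161\,(9/\tau)^6$. Raising this to
the power $0.996$ gives the second bound.

\section{Properties of the dielectric function}

The derivatives of \eq{kappa} that we need are
\beq
\kappa'=16\varphi^3\ln\varphi,\quad
\kappa''=16\varphi^2(1+3\ln\varphi),\quad
\kappa'''=\varphi\,(80+96\ln\varphi),\quad
\kappa^{(5)}=\frac{96}\varphi .
\eeq
Both $\kappa'$ and $\kappa''-16$ have the sign of $\varphi-1$, so
\beq
(\kappa'^2-32\kappa)'=2\kappa'(\kappa''-16)\ge0 .
\eeq
Hence $\kappa'^2-32\kappa$ also has the sign of $\varphi-1$. As
$(dr/d\varphi)^2=\kappa'^2/4\kappa$, this gives the two bounds on the
slope in (a). The second derivative of $r$ has the sign of
$2\kappa\kappa''-\kappa'^2$. This expression vanishes at $\varphi=1$,
and its derivative $2\kappa\kappa'''$ is non-negative for
$\varphi\ge1$. This completes the proof of (a).

By Taylor's formula, for some $\xi$ between $1$ and $1+x$,
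\beq\label{taylor}
\kappa(1+x)=8x^2\Big(1+\frac53x+\frac{11}{12}x^2
+\frac{x^3}{10\,\xi}\Big).
\eeq
For either sign of $x$ we have $x^3/\xi\le x^3$. Moreover,
\beq
\Big(1+\frac53x+\frac{11}{12}x^2+\frac{x^3}{10}\Big)
\Big(1-\frac56x\Big)^2
=1-\frac76x^2-\frac{73}{270}x^3+\frac{203}{432}x^4+\frac5{72}x^5,
\eeq
which is at most 1 for $|x|\le1$. Thus
$\kappa(1+x)\le8x^2/(1-\frac56x)^2$ for $|x|<1$. Let
$\delta=\sqrt{\eta/8}$ with $\eta\le1$. Then $\kappa\le\eta$ on the
interval
\beq
-\frac{\delta}{1-\frac56\delta}\le x\le\frac{\delta}{1+\frac56\delta},
\eeq
whose length is at least $2\delta=\sqrt{\eta/2}$. This proves (b).

For $x=-u$ with $u\le\frac12$ we have $\xi\ge\frac12$, and \eq{taylor}
gives
\beq
\kappa\ge8u^2\Big[\Big(1-\frac56u\Big)^2
+u^2\Big(\frac29-\frac u5\Big)\Big].
\eeq
For $u\ge\frac12$, monotonicity gives
$\kappa\ge\kappa(\frac12)=(15-4\ln2)/16>0.874^2$. Therefore
\beq\label{rlow}
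r\ge\sqrt8\,u\Big(1-\frac56u\Big)\quad\big(u\le\tfrac12\big),\qquad
r\ge0.874\quad\big(u\ge\tfrac12\big).
\eeq
Now $r\simeq\sqrt8\,u$ at small $u$, and $r=1$ at $u=1$. Integrating
the total derivative in $E$ and using \eq{rlow}, we find
\beq
E=\int_0^1\Big(\frac1r-\frac1{\sqrt8\,u}\Big)du
+\frac{\ln\sqrt8}{\sqrt8}
\le\frac{\ln\frac{12}7-\ln2+\ln\sqrt8}{\sqrt8}+\frac1{2\times0.874}
<0.886 .
\eeq
This proves (c). Finally, \eq{rlow} and (a) imply
\beq\label{lower}
\kappa(\varphi)\ge\frac34\,(\varphi-1)^2\qquad
\text{for all }\varphi>0 .
\eeq

\end{document}
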